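# An elementary proof of the pair Siegel–Veech formula for branched covers of tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fenves recently found the asymptotic number of pairs of saddle connections with bounded cross product on every Diophantine balanced cover of a torus. That proof rests on the Margulis–Mohammadi theorem on inhomogeneous quadratic forms, and hence on Ratner's theorems. We give a short proof that uses only textbook facts and needs a weaker hypothesis. The main idea is that matrices of $\mathrm{SL}_2(\mathbb Z)$ with nearly rational slope form long arithmetic progressions, and Lebesgue's differentiation theorem shows that these slopes suffice.

## 1. Introduction

### The theorem

Identify a pair $(z,w)$ of column vectors with a matrix in $\mathsf M=\mathrm{Mat}_2(\mathbb R)$, so that $z\wedge w=\det(z,w)$. A *star body* is a set $\Omega=\{tM:|M|=1,\ 0\le t\le r(M)\}\subset\mathsf M$ with $r$ positive and continuous. For a translation surface $\omega$, let $\mathrm{Hol}_\omega$ be the set of holonomy vectors of its saddle connections, and put
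$$N_{\Omega,A}(\omega,R)=\#\{(z,w)\in \mathrm{Hol}_\omega^2\cap R\Omega:\ |z\wedge w|\le A\}.$$

Let $\omega$ be a degree-$d$ cover, possibly disconnected, of a flat torus with $n\ge2$ marked points, unbranched away from these points. The cover is *balanced* if the cone points and marked points of $\omega$ are exactly the preimages of the $n$ points. If $\omega$ has area one, the marked torus has the form
$$d^{-1/2}g\cdot\bigl(\mathbb R^2/\mathbb Z^2;\ \xi_1=0,\xi_2,\dots,\xi_n\bigr),\qquad g\in \mathrm{SL}_2(\mathbb R).$$

A vector $\alpha\in\mathbb R^2$ is *Diophantine* if there are $c,\sigma>0$ such that $|\alpha-(p_1/q_1,p_2/q_2)|\ge c\max(q_1,q_2)^{-\sigma}$ for all integers $p_1,p_2$ and $q_1,q_2\ge1$. We use two hypotheses.

* **(Dio)** Each difference $\xi_j-\xi_i$, $i\ne j$, is Diophantine.
* **(Ind)** No nontrivial integer combination of $\xi_2,\dots,\xi_n$ lies in $\mathbb Q^2$.

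Put $\rho=6/\pi^2$, $\nu=n(n-1)$ and $\Phi(A)=\sum_{1\le t\le A}\varphi(t)/t$, where $\varphi$ is Euler's function. Define measures $\kappa$ and $\lambda$ on $\mathsf M$ by
$$\kappa(f)=\int_{\mathbb R^2}\bigl(f(z,z)+f(z,-z)\bigr)\,dz,\qquad \lambda(f)=\int_{\mathbb R^2}\int_{\mathbb R}f(z,sz)\,ds\,dz .$$

**Theorem.** *Let $\omega$ be a balanced cover of area one satisfying (Dio) and (Ind). For every star body $\Omega$ and every $A\ge0$,*
$$\lim_{R\to\infty}\frac{N_{\Omega,A}(\omega,R)}{R^2}=d(\rho+\nu)\,\kappa(\Omega)+2d\bigl(\rho\,\Phi(dA)+(\nu^2+2\nu\rho)\,dA\bigr)\lambda(\Omega).$$
*For the unit ball, $\kappa(\Omega)=\pi$ and $\lambda(\Omega)=\int\pi(1+s^2)^{-1}ds=\pi^2$, so the limit is*
$$\frac{6d}{\pi}+\pi n(n-1)d+12d\,\Phi(dA)+\bigl(2\pi^2d^2n^2(n-1)^2+24d^2n(n-1)\bigr)A .$$

### Previous results

Athreya, Fairchild and Masur [1] proved quadratic asymptotics for pairs on almost every surface in a stratum.

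The formula above is the main theorem of Fenves [7]; the version for star bodies is in [7, §3.1]. Fenves assumes (Dio), and that the coordinates of $\xi_2,\dots,\xi_n$ satisfy no nonzero rational polynomial of degree at most two. The latter condition implies (Ind).

To my knowledge, [7] contains the only previous proof. It uses the Margulis–Mohammadi theorem [11], which depends on Ratner's theorems and on the work of Eskin, Margulis and Mozes [4, 5]. It also uses the Eskin–McMullen counting theorem [6] and a sieve. Kim and Oh [10] recently reproved the main theorem of [5], again using Ratner's theorems.

Related pair correlation results are due to Marklof [12], to El-Baz, Marklof and Vinogradov [3], and to Kim and Marklof [9]. They too obtain equidistribution from Ratner's theory; see Shah [15]. Strömbergsson [16] and Strömbergsson, Södergren and Vishe [17] proved such equidistribution effectively, using Kloosterman sums and, in [17], the circle method.

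### What is new

The main contribution is the proof. It uses no ergodic theory, spectral theory, Kloosterman sums or circle method, and it quotes no result of [7]. It has three steps.

1. We prove equidistribution for $\mathrm{SL}_2(\mathbb Z)$ directly (§2). The statement is known in substance, and [17] bounds such sums quantitatively. I have not found this elementary proof in the literature.
2. We compute the count averaged over the positions of the marked points (§3).
3. One Farey dissection shows that the count for $\xi$ is asymptotic to this average (§§4–5). It treats all types of pairs at once, so no sieve or analysis of exceptional subspaces is needed.

The hypothesis is also weaker. For $n=2$, (Dio) implies (Ind). So the theorem covers the slit $(\sqrt2,\sqrt3)$, which is not quadratically independent. It also covers the barrier billiards discussed separately in [7, §3.4]. Like [7], we obtain no error term. We do not treat the separate results of [7] on Veech surfaces and Hausdorff dimension.

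Several ideas are borrowed. The passage from covers to tori and the description of generic holonomy follow [7]. Combining equidistribution with a cusp estimate is the scheme of [4, 12, 3], and the spacing argument in §4 is a variant of one in [3]. Averaging over the shift appears in Boca and Zaharescu [2], and the parametrization of primitive pairs in Schmidt [14]. The progressions in §2 are an arithmetic form of the familiar comparison of horocycle arcs with closed horocycles, used for example in [13].

### Conventions and tools

Write $\Gamma=\mathrm{SL}_2(\mathbb Z)$, $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\mathbb Z$. Let $\mathcal P$ be the set of primitive vectors in $\mathbb Z^2$. Besides standard real analysis, we use three classical facts (see [8]).

* Primitive vectors have density $\rho$: $R^{-2}\sum_{z\in\mathcal P}\psi(z/R)\to\rho\int\psi$ for $\psi\in C_c(\mathbb R^2)$.
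* Almost every real number has unbounded partial quotients.
* A lattice triangle containing no lattice points except its vertices has area $1/2$.

Substituting $z=(X_1,\theta X_1)$ and $s=X_2/X_1$ expresses $\lambda$ in terms of rows:
$$\lambda(f)=\int_{\mathbb R}\int_{\mathbb R^2} f\begin{pmatrix}X\\ \theta X\end{pmatrix}dX\,d\theta .$$
The two expressions for $\lambda$ give, for invertible $g_1,g_2$,
$$\int f(g_1Mg_2)\,d\lambda(M)=\frac{\lambda(f)}{|\det g_1\det g_2|}. \tag{1}$$
Both $\kappa$ and $\lambda$ are locally finite, homogeneous of degree two, and invariant under left multiplication by $\mathrm{SL}_2(\mathbb R)$ and under exchange of columns. A Borel subset of $\mathsf M\setminus0$ that meets each ray at most once has disjoint dilates, so it is null for both measures.

## 2. Equidistribution

Write $\langle\cdot,\cdot\rangle$ for the entrywise inner product on $\mathsf M$.

**Lemma 1.** *Suppose that $\eta\in\mathsf M$ is zero or has an irrational entry. For $f\in C_c(\mathsf M\setminus0)$,*
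$$R^{-2}\sum_{\gamma\in\Gamma}f(\gamma/R)\,e(\langle\gamma,\eta\rangle)\longrightarrow \mathbf 1_{\eta=0}\,\rho\,\lambda(f).$$

**Proof.** *Step 1: reduction.* Let $X,Y$ be the rows of $\gamma$, and let $\eta_1,\eta_2$ be the rows of $\eta$. Multiplication on the left and right by quarter turns moves any entry to the top left corner, with either sign. It preserves $\Gamma$, $\lambda$ and the hypothesis on $\eta$. By a partition of unity, we may therefore assume that $f$ is supported in $\{X_1>0\}$.

Put $\theta=Y_1/X_1$. For $X/R$ in a fixed compact subset of $\{X_1>0\}$ and $\theta$ in an interval $I$, the number of $\gamma$ is
$$O(R^2|I|+R). \tag{2}$$
Indeed, there are $O(R(R|I|+1))$ first columns. Each determines the second column up to multiples of the first, which leaves $O(1)$ choices.

Since $Y=\theta X+(0,1/X_1)$, the bound (2) and uniform approximation let us replace $f(\gamma/R)$ by $W(X/R)\mathbf 1_I(\theta)$. Here $W$ is a real $C^1$ function with compact support in $\{X_1>0\}$, and $I=(s,t]$. Define
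$$\Delta(I)=\limsup_{R\to\infty}\Bigl|R^{-2}\sum_{\gamma:\ X_1>0,\ \theta\in I}W(X/R)\,e(\langle\gamma,\eta\rangle)-\mathbf 1_{\eta=0}\,\rho\,|I|\int W\Bigr| .$$
We must show that $\Delta(I)=0$. By (2), $\Delta(I)\ll|I|$. In the rest of the proof, implied constants depend only on $W$, while $o(\cdot)$ refers to $R\to\infty$ with everything else fixed.

*Step 2: intervals near a rational.* Let $p/q$ be a reduced fraction with $q\geq1$, and put $\beta=q\eta_1+p\eta_2$. If $\eta\neq0$, assume that $\beta\notin\mathbb Q^2$; this excludes at most one fraction. For an integer $J\ge4$ put
$$h=\frac1{2Jq^2},\qquad I=\Bigl(\frac pq+h,\ \frac pq+2h\Bigr].$$
We claim that
$$\Delta(I)\ll J^{-1/2}|I|. \tag{3}$$

The vector $Z=qY-pX$ is the bottom row of $\gamma_0\gamma$, where $\gamma_0\in\Gamma$ is a fixed matrix with bottom row $(-p,q)$. So $Z$ is primitive, and the matrices $\gamma$ with a given $Z\in\mathcal P$ form one progression
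$$X=X^0+jqZ,\qquad Y=Y^0+jpZ,\qquad j\in\mathbb Z .$$
We have $\theta-p/q=Z_1/(qX_1)$. Hence the conditions $X_1>0$ and $\theta\in I$ say that $Z_1>0$ and $J\le X_1/(qZ_1)<2J$. Choose the base point of the progression so that $0\le X^0_1<qZ_1$. The last condition then reads $J\le j<2J$.

From $X^0\wedge Z=q$ we get $X^0=(X_1^0/Z_1)Z-(0,q/Z_1)$, so $|X^0|\le2q|Z|$. Thus $X$ and $jqZ$ both have length at least $Jq|Z|/2$. It follows that $W(X/R)$ and $W(jqZ/R)$ both vanish unless
$$|Z|\ll T:=R/(qJ),$$
and in that range they differ by $O(1/J)$. The sum in the definition of $\Delta(I)$ is therefore $S+O(T^2)$, where
$$S=\sum_{Z\in\mathcal P,\ Z_1>0}e(X^0\cdot\eta_1+Y^0\cdot\eta_2)\sum_{J\le j<2J}W(jqZ/R)\,e(jZ\cdot\beta).$$
Note that $T^2=2hR^2/J$.

If $\eta=0$, the density of primitive vectors gives
$$R^{-2}S\to\rho\sum_{J\le j<2J}\frac1{(jq)^2}\int W=\rho\,h\int W+O(h/J),$$
which proves (3).

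If $\eta\ne0$, the Cauchy–Schwarz inequality gives
$$|S|^2\ll T^2\sum_{J\le j,k<2J}\ \sum_{Z\in\mathbb Z^2}W(jqZ/R)\,W(kqZ/R)\,e\bigl((j-k)Z\cdot\beta\bigr).$$
The terms with $j=k$ contribute $O(JT^4)$. For $j\neq k$, some coordinate of $(j-k)\beta$ is not an integer, and summation by parts in that coordinate shows that the inner sum is $o(R^2)$. Hence $|S|\ll J^{1/2}T^2+o(R^2)$, which proves (3) in this case too.

*Step 3: differentiation.* Fix $t_0$ and put $D(t)=\Delta((t_0,t])$ for $t\geq t_0$. For $s<t$, the triangle inequality gives
$$|D(t)-D(s)|\le\Delta((s,t])\ll t-s .$$
So $D$ is Lipschitz. Almost every $t>t_0$ is a point of differentiability of $D$ and has unbounded partial quotients. Fix such a $t$, and fix $J$.

There are fractions $p/q$ with $q\to\infty$ and $|t-p/q|\le h=1/(2Jq^2)$. The corresponding intervals $I$ have length $h\to0$ and lie within $3h$ of $t$. So the difference quotients of $D$ over these intervals tend to $D'(t)$, and (3) gives $|D'(t)|\ll J^{-1/2}$. Since $J$ is arbitrary, $D'=0$ almost everywhere. A Lipschitz function is the integral of its derivative, so $D\equiv D(t_0)=0$. ∎

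Let
$$\mathcal X=\{x\in(\mathbb R^2/\mathbb Z^2)^n:x_1=0\},$$
with Haar probability measure $dx$ and the diagonal action of $\Gamma$.

**Corollary 2.** *Let $\xi\in\mathcal X$ satisfy (Ind). Let $F$ be a bounded, compactly supported Borel function on $(\mathsf M\setminus0)\times\mathcal X$ that is continuous $(\lambda\otimes dx)$-almost everywhere. Then*
$$R^{-2}\sum_{\gamma\in\Gamma}F(\gamma/R,\gamma^{-1}\xi)\longrightarrow\rho\iint F\,d\lambda\,dx .$$

**Proof.** By the Stone–Weierstrass and portmanteau theorems, it suffices to treat $F(M,x)=f(M)\,e(\sum_{i\ge2}k_i\wedge x_i)$ with $f\in C_c(\mathsf M\setminus0)$ and $k_i=(a_i,b_i)\in\mathbb Z^2$. If $\gamma$ has columns $u,v$, then
$$\sum k_i\wedge\gamma^{-1}\xi_i=\sum\gamma k_i\wedge\xi_i=u\wedge\sum a_i\xi_i+v\wedge\sum b_i\xi_i .$$
By (Ind), this linear form in $\gamma$ has an irrational coefficient unless all $k_i$ vanish. Apply Lemma 1. ∎

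## 3. The average count

Fix $A\geq0$. For $x\in\mathcal X$, let $\tilde x\subset\mathbb R^2$ be the preimage of $\{x_1,\dots,x_n\}$, and put $x_{ij}=x_j-x_i$. The holonomy set $H(x)$ of the marked torus consists of the vectors $b-a$, where $a\ne b$ lie in $\tilde x$ and the open segment between them misses $\tilde x$. Clearly
$$H(\gamma x)=\gamma H(x)\quad(\gamma\in\Gamma),\qquad H(x)\subset\bigcup_{i,j}(x_{ij}+\mathbb Z^2).$$
A saddle connection on the torus is determined by its starting point and direction. So each line through $0$ contains at most $2n$ vectors of $H(x)$.

Call $x$ *generic* if the coordinates of $x_2,\dots,x_n$ are algebraically independent over $\mathbb Q(A)$. Almost every $x$ is generic, and generic points satisfy (Ind).

Let $x$ be generic. If three distinct points $x_i+m$, $x_j+m'$, $x_k+m''$ of $\tilde x$ are collinear, they are collinear for all values of $x$. This forces $i=j=k$, since otherwise one of the points can be moved freely relative to the other two. Hence
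$$H(x)=\mathcal P\ \sqcup\ \bigsqcup_{i\ne j}(x_{ij}+\mathbb Z^2)\qquad\text{for generic }x. \tag{4}$$

Define measures on $\mathsf M$ by
$$\mu_{R,x}(f)=R^{-2}\sum_{P\in H(x)^2,\ |\det P|\le A}f(P/R),$$
$$\mu=(\rho+\nu)\kappa+2\bigl(\rho\,\Phi(A)+(\nu^2+2\nu\rho)A\bigr)\lambda .$$

**Lemma 3.** *For $f\in C_c(\mathsf M\setminus0)$, we have $\int\mu_{R,x}(f)\,dx\to\mu(f)$ as $R\to\infty$.*

**Proof.** For $\psi\in C_c(\mathsf M)$ and $z\neq0$, put $G_R(z)=\int_{|z\wedge w|\le A}\psi(z/R,w/R)\,dw$. Substitute $w=sz+tz^\perp/|z|^2$, where $z^\perp=(-z_2,z_1)$. This gives
$$G_R(Ry)=\int_{-A}^A\int_{\mathbb R}\psi\Bigl(y,\ sy+\frac{t\,y^\perp}{R^2|y|^2}\Bigr)ds\,dt .$$
Uniformly in $R$, this function of $y$ has bounded support and is $O(1/|y|)$. It converges to $2A\int\psi(y,sy)\,ds$ uniformly away from $y=0$. Therefore
$$\frac1{R^2}\int G_R\to2A\lambda(\psi),\qquad \frac1{R^2}\sum_{z\in\mathbb Z^2\setminus0}G_R(z)\to2A\lambda(\psi),\qquad \frac1{R^2}\sum_{z\in\mathcal P}G_R(z)\to2A\rho\lambda(\psi), \tag{5}$$
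since the range $|z|\le\delta R$ contributes $O(\delta)$ to each expression.

Now split the pairs $(z,w)$ according to (4).

*(a) One vector lies in $\mathcal P$ and the other in $x_{ij}+\mathbb Z^2$.* There are $2\nu$ such cases. Since $x_{ij}$ is uniformly distributed, each contributes $2A\rho\lambda(f)$ in the limit, by (5) and the symmetry of $\lambda$.

*(b) $z\in x_{ij}+\mathbb Z^2$ and $w\in x_{kl}+\mathbb Z^2$, with $\{i,j\}\ne\{k,l\}$.* There are $\nu(\nu-2)$ such cases. The homomorphism $x\mapsto(x_{ij},x_{kl})$ is onto $(\mathbb R^2/\mathbb Z^2)^2$, so averaging turns the sum into an integral over $\mathsf M$. By (5), each case contributes $2A\lambda(f)$.

*(c) $z\in x_{ij}+\mathbb Z^2$ and $w=\pm z+m$, with $m\in\mathbb Z^2$.* There are $\nu$ cases for each sign. The terms with $m=0$ contribute $\nu\kappa(f)$ in total. For $m\ne0$, note that $|z\wedge w|=|m\wedge z|$, and apply (5) to $\psi(m,z)=f(z,\pm z+m)$. By (1), $\lambda(\psi)=\lambda(f)$. So each of the $2\nu$ cases contributes a further $2A\lambda(f)$.

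*(d) Both vectors lie in $\mathcal P$.* The parallel pairs are $w=\pm z$, and they contribute $\rho\kappa(f)$. The pairs with $z\wedge w=t\ne0$ are, without repetition,
$$\gamma\begin{pmatrix}1&b\\0&t\end{pmatrix},\qquad\gamma\in\Gamma,\quad 0\le b<|t|,\quad\gcd(b,t)=1 .$$
By Lemma 1 with $\eta=0$ and by (1), they contribute $\rho\lambda(f)\varphi(|t|)/|t|$. Summing over $0<|t|\le A$ gives $2\rho\,\Phi(A)\lambda(f)$.

These contributions add up to $\mu(f)$. ∎

## 4. Pairs nearly parallel to a short lattice vector

This is the only place where (Dio) is used. Fix $K\ge1$. For $0<\varepsilon<1/2$, let $B_{\varepsilon,R}(x)$ be the number of pairs $(z,w)\in H(x)^2$ such that $|z|,|w|\le KR$, $|z\wedge w|\le A$, and
$$|u\wedge z|,\ |u\wedge w|\le2K\quad\text{for some }u\in\mathcal P\text{ with }|u|\le\varepsilon R .$$

**Lemma 4.** *If $\xi$ satisfies (Dio), then*
$$\lim_{\varepsilon\to0}\ \limsup_{R\to\infty}\ R^{-2}\Bigl(B_{\varepsilon,R}(\xi)+\int B_{\varepsilon,R}(x)\,dx\Bigr)=0 .$$

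**Proof.** Fix $x\in\mathcal X$ and $u\in\mathcal P$ with $|u|\le\varepsilon R$, and put $T_u=R/|u|$. Let $\delta_u\in(0,1]$ be the least positive value of $|u\wedge z|$ for $z\in\bigcup_{i,j}(x_{ij}+\mathbb Z^2)$.

The points of this union with $|u\wedge z|\le2K$ form $O(1)$ arithmetic progressions with difference $u$. So there are $O(T_u)$ choices for each of $z$ and $w$. At most $2n$ choices of $z$ are parallel to $u$. For any other $z$, the value $z\wedge w$ moves in steps of size at least $\delta_u$ as $w$ runs through a progression, which leaves $O(1/\delta_u)$ choices of $w$. Thus $u$ accounts for $O(T_u\min(T_u,1/\delta_u))$ pairs.

Call $u$ *bad* if $\delta_u<T_u^{-1/2}$. Summing over $u\in\mathcal P$ with $|u|\le\varepsilon R$, we obtain, uniformly in $x$,
$$B_{\varepsilon,R}(x)\ll\sum_uT_u^{3/2}+\sum_{u\text{ bad}}T_u^2. \tag{6}$$
The first sum is $O(\varepsilon^{1/2}R^2)$. A bad $u$ satisfies $\|u\wedge x_{ij}\|<T_u^{-1/2}$ for some $i\ne j$. This holds on a set of $x$ of measure $O(T_u^{-1/2})$, so the average of the second sum is also $O(\varepsilon^{1/2}R^2)$.

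It remains to bound the second sum for $x=\xi$. Let $\sigma$ be a common Diophantine exponent for the vectors $\alpha=\xi_{ij}$, $i\neq j$. We claim that, for $U\ge1$ and $0<\delta\le 1$,
$$\#\{u\in\mathbb Z^2:|u|\le U,\ \|u\wedge\alpha\|<\delta\}\ll U+U^2\delta^{1/\sigma}. \tag{7}$$
For $k=1,2$, let $q_k$ be the least positive integer with $\|q_k\alpha_k\|<2\delta$, and put $Q=\max(q_1,q_2)$. Then $\alpha$ lies within $3\delta$ of a point $(p_1/q_1,p_2/q_2)$, so $Q\gg\delta^{-1/\sigma}$. Two solutions $u$ on a vertical line are at least $q_1$ apart, and two on a horizontal line are at least $q_2$ apart. Hence there are $O(U(1+U/Q))$ solutions, which proves (7).

By (7) with $\delta=(U/R)^{1/2}$, the bad vectors with $U/2<|u|\le U$ contribute
$$\ll R^2\bigl(U^{-1}+(U/R)^{1/(2\sigma)}\bigr)$$
to (6). Fix $L\geq1$. Since each $\delta_u$ is positive and independent of $R$, no vector with $|u|\le L$ is bad once $R$ is large. Summing over $U=2^{-k}\varepsilon R\ge L$, $k\geq0$, then bounds the second sum in (6) by $O\bigl(R^2(L^{-1}+\varepsilon^{1/(2\sigma)})\bigr)$. As $L$ is arbitrary, the lemma follows. ∎

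## 5. Comparison with the average

**Lemma 5.** *Let $\xi$ satisfy (Dio) and (Ind), and let $f\in C_c(\{(z,w):z\ne0\})$. Then*
$$\mu_{R,\xi}(f)-\int\mu_{R,x}(f)\,dx\longrightarrow0 .$$

**Proof.** *Step 1: Farey cones.* For $R\geq1$, list the primitive vectors of length at most $R$ counterclockwise. Consecutive vectors $u,v$ lie in a common closed quadrant, so $u\cdot v\ge0$. We recall why two integer vectors $u,v$ are consecutive exactly when
$$u\wedge v=1,\qquad |u|,|v|\le R<|u+v|. \tag{8}$$
If they are consecutive, the triangle $0,u,v$ contains no other lattice point, so $u\wedge v=1$. The primitive vector $u+v$ lies between them, so it is longer than $R$. Conversely, assume (8). A lattice vector strictly between $u$ and $v$ is $au+bv$ with integers $a,b\ge1$. The triangle with vertices $u,v,au+bv$ contains $u+v$, so $|au+bv|>R$ by convexity.

Let $\mathcal Q=\{(s,t):s>0,\ t\ge0\}$. It follows that the cones $\gamma\mathcal Q$, with $\gamma=(u,v)$ satisfying (8), partition $\mathbb R^2\setminus0$.

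*Step 2: coordinates in a cone.* Choose $C\geq1$ such that $C^{-1}\le|z|\le C$ and $|w|\le C$ on the support of $f$. Put $K=C(1+A)$. Let $(z,w)$ contribute to $\mu_{R,x}(f)$, and write $z=su+tv$ in its cone.

Since $u\cdot v\ge0$, we have $|u\wedge z|=t\le|z|/|v|$. The identity
$$(u\wedge w)\,z=(u\wedge z)\,w+(z\wedge w)\,u$$
then gives $|u\wedge w|\le|w|/|v|+A|u|/|z|$. The same bounds hold with $u$ and $v$ exchanged. Thus
$$|u\wedge z|,\ |u\wedge w|\le KR/|v|,\qquad|v\wedge z|,\ |v\wedge w|\le KR/|u|. \tag{9}$$
Up to sign, these four numbers are the entries of $\gamma^{-1}(z,w)$.

Fix $0<\varepsilon<1/2$. If one of $u,v$ is shorter than $\varepsilon R$, the other is longer than $R/2$ by (8). In that case (9) shows that the pair is counted by $B_{\varepsilon,R}(x)$. Otherwise, (9) bounds the entries of $\gamma^{-1}(z,w)$ by $K/\varepsilon$.

Accordingly, define
$$\mathcal F=\{(u,v)\in\mathsf M:\ \varepsilon\le|u|,|v|\le1<|u+v|\},\qquad F(M,x)=\mathbf 1_{\mathcal F}(M)\sum_Pf(MP).$$
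Here $P$ runs over the matrices in $H(x)^2$ that have first column in $\mathcal Q$, satisfy $|\det P|\le A$, and have all entries bounded in absolute value by $\lceil K/\varepsilon\rceil$. Since $\gamma^{-1}H(x)=H(\gamma^{-1}x)$, we have shown that, uniformly in $x$ and $\varepsilon$,
$$\mu_{R,x}(f)=V_R(x)+O\bigl(R^{-2}B_{\varepsilon,R}(x)\bigr),\qquad V_R(x):=R^{-2}\sum_{\gamma\in\Gamma}F(\gamma/R,\gamma^{-1}x). \tag{10}$$

*Step 3: equidistribution.* The function $F$ is bounded and compactly supported in $(\mathsf M\setminus0)\times\mathcal X$. We check that it is continuous almost everywhere.

Lift $x$ locally to $(\mathbb R^2)^n$. The matrices in the sum have the form $P=(x_{ij}+m,\ x_{kl}+m')$ with $m,m'$ in a finite subset of $\mathbb Z^2$. Which of them occur, and which coincide, is decided by the signs of finitely many polynomials in $x$ with coefficients in $\mathbb Q(A)$. This includes membership in $H(x)$, because a point $c$ lies strictly between $a$ and $b$ exactly when $(c-a)\wedge(c-b)=0$ and $(c-a)\cdot(c-b)<0$.

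At a generic $x$, each of these polynomials is either nonzero or identically zero, so its sign is locally constant. Hence $F$ is continuous at $(M,x)$ whenever $x$ is generic and $M\notin\partial\mathcal F$. Finally, $\partial\mathcal F$ is $\lambda$-null, because it is covered by five sets that each meet every ray at most once.

By Corollary 2, $V_R(x)$ tends to the same limit for every $x$ satisfying (Ind). This includes $\xi$ and almost every $x$. There are $O(R^2)$ cones, so $V_R(x)$ is bounded uniformly in $R$ and $x$. Dominated convergence gives
$$V_R(\xi)-\int V_R(x)\,dx\to0 .$$
Now use (10), let $\varepsilon\to0$, and apply Lemma 4. ∎

## 6. Proof of the theorem

Lemmas 3 and 5 give $\mu_{R,\xi}(f)\to\mu(f)$ for $f\in C_c(\{z\ne0\})$. Exchanging $z$ and $w$ gives the same for $f\in C_c(\{w\ne0\})$. A partition of unity then gives it for all $f\in C_c(\mathsf M\setminus0)$.

Let $N(R)$ be the number of $P\in H(\xi)^2\cap R\Omega$ with $|\det P|\le A$. The shell $\Omega\setminus\frac12\Omega$ is relatively compact in $\mathsf M\setminus0$, and its boundary is $\mu$-null. Hence
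$$a(R):=\frac{N(R)-N(R/2)}{R^2}\longrightarrow\mu\bigl(\Omega\setminus\tfrac12\Omega\bigr)=\tfrac34\,\mu(\Omega).$$
Since $N(R)=0$ for small $R$, the function $a$ is bounded on $(0,\infty)$. By dominated convergence,
$$\frac{N(R)}{R^2}=\sum_{k\ge0}4^{-k}a(2^{-k}R)\longrightarrow\mu(\Omega).$$
This proves the theorem for the marked square torus.

Finally, let $\omega$ be a balanced cover. Its cone points and marked points are exactly the preimages of the marked points of the torus. So saddle connections project to saddle connections, and every saddle connection of the torus lifts to one on $\omega$. Thus $\mathrm{Hol}_\omega=d^{-1/2}gH(\xi)$.

It follows that $N_{\Omega,A}(\omega,R)$ is the count for $H(\xi)$ with $(\Omega,A,R)$ replaced by $(g^{-1}\Omega,\ dA,\ \sqrt d\,R)$. Since $\kappa$ and $\lambda$ are invariant under $g$, this gives the stated formula. ∎
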